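\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\fP}{\mathfrak{P}}

\title{A short proof of the scaling limit of cluster sizes for random currents on the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Krachun, Panagiotis and Panis proved that, for the single and the double random current of the near-critical Ising model on the complete graph, the rescaled sizes of the clusters of the sources converge jointly with the partition of the sources into clusters. We give a short proof which needs no information on the shape of the clusters. Varying the number of vertices at fixed temperature yields an exact convolution equation between the weights of clusters and the partition functions. The theorem follows because the limiting equation has only one solution. The same argument covers one and two currents, and solving the equation gives the limiting densities.
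\end{abstract}

\section{Introduction}

Let $K_n$ be the complete graph on $V_n=\{1,\ldots,n\}$ and let $\lambda\in\RR$. The \emph{near-critical Curie--Weiss model} is the Ising model on $K_n$ at inverse temperature
\[
d_n(\lambda):=\frac1n\Big(1-\frac{\lambda}{\sqrt n}\Big),
\]
where $n$ is always taken so large that $0<d_n(\lambda)\leq 1$. This note concerns its random current representation, which goes back to \cite{GHS,A}.

A \emph{current} $\n$ on a finite set $V$ assigns an integer $\n_e\geq0$ to each edge $e$ of the complete graph on $V$. A vertex $x$ is a \emph{source} if $\sum_{e\ni x}\n_e$ is odd, and $\partial\n$ is the set of sources. The weight of $\n$ is
\begin{equation}\label{eq:weight}
w(\n):=\prod_{e}\frac{d_n(\lambda)^{\n_e}}{\n_e!}.
\end{equation}
For $S\subset V_n$ of even cardinality, the measure $\mathbb P^S_{n,\lambda}$ picks a current on $V_n$ with $\partial\n=S$, with probability proportional to its weight. The \emph{cluster} $\cC_x(\n)$ is the vertex set of the component of $x$ in the graph with edges $\{e:\n_e>0\}$. Every cluster contains an even number of sources. The partition $\fP(\n)$ of $S$ induced by the clusters therefore lies in the set $\mathcal P_{\mathrm{even}}(S)$ of partitions of $S$ into blocks of even size.

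Our aim is to give a new proof of the following theorem of Krachun, Panagiotis and Panis.

\begin{thm}[{\cite[Theorem~1.1]{KPP}}]\label{thm:main}
Fix $\lambda\in\RR$, $k\geq1$ and $S=\{1,\ldots,2k\}$. Let $\n_1$ and $\n_2$ be independent, with laws $\mathbb P^S_{n,\lambda}$ and $\mathbb P^\emptyset_{n,\lambda}$. Both for $\n=\n_1$ and for $\n=\n_1+\n_2$,
\[
\Big(\frac{|\cC_1(\n)|}{\sqrt n},\ldots,\frac{|\cC_{2k}(\n)|}{\sqrt n},\fP(\n)\Big)
\]
converges in distribution in $(\Rp)^{2k}\times\mathcal P_{\mathrm{even}}(S)$ as $n\to\infty$. In both cases, the first $2k$ coordinates of the limit are almost surely strictly positive.
\end{thm}

\begin{rem}
The limit laws are given explicitly by \eqref{eq:limit law} and Proposition~\textup{\ref{prop:density}}.
\end{rem}

The proof in \cite{KPP}, the only earlier one we know of, is geometric. A series of estimates on edge multiplicities and degrees shows that the clusters of the sources are, with high probability, subdivisions of bounded \emph{backbone multigraphs}. The subdivisions of each backbone are then counted asymptotically, taking account of its symmetries and, for two currents, of its colourings.

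Our proof dispenses with both steps, and treats the total weight of the clusters of a given size as an unknown. We keep the temperature fixed and change the number of vertices by order $\sqrt n$. This does not affect the unknown weights, and for each number of vertices the fact that probabilities sum to one gives an equation for them (Lemma~\ref{lem:decomposition}). These equations imply tightness (Lemma~\ref{lem:tight}), and their limit has at most one solution (Lemma~\ref{lem:unique}). The only asymptotic computation is the classical one for the partition function, which we carry out in Appendix~\ref{app}.

The ingredients have precedents. The factorisation of the weight over the clusters of the sources and their complement is used in \cite{KPP}, as is the observation that deleting order $\sqrt n$ vertices shifts $\lambda$. The asymptotics of the partition function go back to Simon and Griffiths \cite{SG}; we derive them by the Hubbard--Stratonovich transform, in the manner of Ellis and Newman \cite{EN}. The idea of characterising the law of a cluster size by varying the number of vertices appears in the work of R\'ath \cite{R} on the Erd\H{o}s--R\'enyi graph. He applies it outside the critical window, and conjectures that it can also recover results of Aldous \cite{Ald} inside the window. Our contribution is to make such an argument work in the critical window of the random current model, by reducing the limiting equations to a Volterra equation.

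The two corollaries drawn from Theorem~\ref{thm:main} in the introduction of \cite{KPP} also follow from our equation. The second concerns the \emph{tangling probabilities}, which enter the switching lemma for the $\varphi^4$ model \cite{GPPS}.

\begin{cor}[Tails and tangling probabilities]\label{cor}
Let $(Y,\Pi)\in(\Rp)^{2k}\times\mathcal P_{\mathrm{even}}(S)$ be either of the limits in Theorem~\textup{\ref{thm:main}}. There are $c,C>0$ such that $\mathbb P[|Y|\geq R]\leq Ce^{-cR^2}$ for all $R\geq0$. Moreover, $\mathbb P[\Pi=\sP]>0$ for every $\sP\in\mathcal P_{\mathrm{even}}(S)$.
\end{cor}

The densities and Corollary~\ref{cor} are derived in Section~\ref{sec:consequences}, which plays no part in the proof of Theorem~\ref{thm:main}.

\subsubsection*{Notations}

We set $\mathcal P_j:=\mathcal P_{\mathrm{even}}(\{1,\ldots,2j\})$. The blocks of $\sP\in\mathcal P_j$, ordered by their least elements, are always denoted by $P_1,\ldots,P_r$, and their sizes by $2j_1,\ldots,2j_r$. The Euclidean norm is $|\cdot|$.

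Locally finite measures on $(\Rp)^r$ converge \emph{vaguely} if their integrals against continuous compactly supported functions converge; these functions need not vanish on the boundary. Recall that a sequence of measures which is bounded on each compact set has a vaguely convergent subsequence. Vague convergence is preserved by taking product measures, and hence by convolution on $\Rp$, since addition is a proper map there. It is also preserved by multiplication by functions which converge locally uniformly to a continuous function.

\section{Random currents on complete graphs of varying size}\label{sec:finite}

Fix $\lambda\in\RR$ and the number $q\in\{1,2\}$ of currents. Set $L=L_n:=1/d_n(\lambda)\geq1$, so that
\begin{equation}\label{eq:L}
\frac Ln\longrightarrow1,\qquad \frac{L-n}{\sqrt L}=\lambda\sqrt{L/n}\longrightarrow\lambda .
\end{equation}

\begin{defn}
A \emph{configuration} on a finite set $V$ with sources $S\subset V$ consists of a current $\n_1$ on $V$ with $\partial\n_1=S$ and, if $q=2$, a current $\n_2$ on $V$ with $\partial\n_2=\emptyset$. Its clusters are those of the sum of its currents. Its weight is the product of their weights \eqref{eq:weight}, with the same parameter $d_n(\lambda)=1/L$ whatever the size of $V$.

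If $|S|=2j$ and $|V\setminus S|=N$, we write $A_j(N)$ for the total weight of all configurations, and $W_j(N)$ for the total weight of the \emph{connected} ones, in which $V$ is a single cluster. In particular, $A_0(0)=1$.
\end{defn}

We rescale $A_j$ into a function and $W_j$ into a measure. For $t\in\RR$, let $N_t:=\lfloor L-t\sqrt L\rfloor$ and define
\[
f_{j,n}(t):=\alpha_n\frac{L^{N_t+j/2}}{N_t!}A_j(N_t)\quad(j\geq0),
\qquad
\mu_{j,n}:=\sum_{m\geq0}\frac{L^{m+j/2}}{m!}W_j(m)\,\delta_{m/\sqrt L}\quad(j\geq1),
\]
with $f_{j,n}(t):=0$ if $N_t<0$. The constant $\alpha_n:=\sqrt{2\pi L}\,e^{-L}(2\pi e/\sqrt L)^{q/2}$ is chosen so that the following lemma, proved in Appendix~\ref{app}, holds.

\begin{lem}[Partition functions]\label{lem:Z}
For every $j\geq0$, $f_{j,n}$ converges locally uniformly on $\RR$ to the positive continuous function
\[
f_j(t):=e^{-t^2/2}z_j(t)z_0(t)^{q-1},\qquad\text{where}\quad z_j(t):=\int_\RR s^{2j}e^{-ts^2/2-s^4/12}\,\dd s .
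\]
\end{lem}

The next lemma links these functions to the unknown measures $\mu_{j,n}$. For $j\geq1$, set
\begin{equation}\label{eq:nu}
\nu_{j,n}:=\sum_{\sP\in\mathcal P_j}\mu_{j_1,n}*\cdots*\mu_{j_r,n}.
\end{equation}

\begin{lem}[Decomposition into clusters]\label{lem:decomposition}
Let $j\geq1$, and let $t\in\RR$ satisfy $N_t\geq0$. Pick a configuration with sources $\{1,\ldots,2j\}$ and $N_t$ other vertices, with probability proportional to its weight. Let $\fP$ be its partition of the sources, and $M_i$ the number of non-sources in the cluster of the $i$-th block. For every $\sP\in\mathcal P_j$,
\begin{equation}\label{eq:law}
\mathbb P\Big[\fP=\sP,\ \frac{M_i}{\sqrt L}\in\dd x_i\text{ for all }i\leq r\Big]=\frac{f_{0,n}(t+x_1+\cdots+x_r)}{f_{j,n}(t)}\prod_{i=1}^r\mu_{j_i,n}(\dd x_i).
\end{equation}
Consequently, for every $t\in\RR$,
\begin{equation}\label{eq:discrete}
f_{j,n}(t)=\int f_{0,n}(t+x)\,\nu_{j,n}(\dd x).
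\end{equation}
\end{lem}

\begin{proof}
Write $N=N_t$, and let $m_1,\ldots,m_r\geq0$ be integers with sum $m$. For $x_i=m_i/\sqrt L$ we have $N_{t+x_1+\cdots+x_r}=N-m$. If $m>N$, both sides of \eqref{eq:law} vanish at this point, so let $m\leq N$. A configuration with $\fP=\sP$ and $M_i=m_i$ is specified by the vertex sets of the $r$ clusters, a connected configuration with sources $P_i$ on the $i$-th of them, and a sourceless configuration on the remaining $N-m$ vertices. Weights multiply, so the event has probability
\[
\frac{N!}{m_1!\cdots m_r!\,(N-m)!}\,\frac{A_0(N-m)}{A_j(N)}\prod_{i=1}^rW_{j_i}(m_i).
\]
This is \eqref{eq:law}, in which the powers of $L$ cancel because $j_1+\cdots+j_r=j$. Integrating and summing over $\sP$ gives \eqref{eq:discrete}. If $N_t<0$, both sides of \eqref{eq:discrete} are zero.
\end{proof}

\begin{lem}[Tightness]\label{lem:tight}
Let $j\geq1$, $t\in\RR$ and $R\geq0$, with $t+R\geq1$. Then
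\[
\int_{[R,\infty)}f_{0,n}(t+x)\,\nu_{j,n}(\dd x)\leq e^{-(t+R-1)/2}f_{j,n}(t-1).
\]
\end{lem}

\begin{proof}
Let $a(N):=L^NA_0(N)/N!$ and $y\geq0$. Adding an isolated vertex shows that $A_0$ is non-decreasing. Hence $a(N-1)/a(N)\leq N/L\leq e^{-y/\sqrt L}$ for $1\leq N\leq N_y$. Since $N_y-N_{y+1}\geq\lfloor\sqrt L\rfloor\geq\sqrt L/2$, we obtain
\[
f_{0,n}(y+1)\leq e^{-y/2}f_{0,n}(y),
\]
which also holds trivially if $N_{y+1}<0$. Apply this with $y=t+x-1$, integrate over $x\geq R$, and use \eqref{eq:discrete} at $t-1$.
\end{proof}

\section{Convergence of the cluster sizes}\label{sec:limit}

Theorem~\ref{thm:main} will follow once we pass to the limit in \eqref{eq:discrete}.

\begin{prop}\label{prop:main}
For every $j\geq1$, $\mu_{j,n}$ converges vaguely to a measure $\mu_j$ on $\Rp$. The measure $\nu_j:=\sum_{\sP\in\mathcal P_j}\mu_{j_1}*\cdots*\mu_{j_r}$ is a solution $\nu$ of
\begin{equation}\label{eq:limit}
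f_j(t)=\int f_0(t+x)\,\nu(\dd x)\qquad\text{for all }t\in\RR.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
The model of the theorem is that of Lemma~\ref{lem:decomposition} with $j=k$ and $t=t_n:=(L-n+2k)/\sqrt L$, since $N_{t_n}=n-2k$. By \eqref{eq:L}, $t_n\to\lambda$. Lemma~\ref{lem:Z} and Proposition~\ref{prop:main} show that, for each $\sP$, the measure \eqref{eq:law} converges vaguely to
\begin{equation}\label{eq:limit law}
\frac{f_0(\lambda+x_1+\cdots+x_r)}{f_k(\lambda)}\prod_{i=1}^r\mu_{j_i}(\dd x_i).
\end{equation}
By \eqref{eq:limit} at $t=\lambda$, the total masses of these limits add up to $1$. Thus $(\fP,(M_i/\sqrt L)_i)$ converges in distribution. A source in $P_i$ has a cluster of size $M_i+2j_i$, and $L/n\to1$. This gives the convergence in the theorem, each source in $P_i$ receiving the coordinate $x_i$.

For positivity, it suffices by \eqref{eq:limit law} to show that $\mu_j(\{0\})=0$ for all $j\geq1$. Since $\mu_j\leq\nu_j$, equation \eqref{eq:limit} gives $\mu_j(\{0\})\leq f_j(t)/f_0(t)=z_j(t)/z_0(t)$ for every $t$. The substitution $s\mapsto s/\sqrt t$ shows that this ratio is $O(t^{-j})$ as $t\to+\infty$.
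\end{proof}

The proof of Proposition~\ref{prop:main} rests on the uniqueness of the solution of \eqref{eq:limit}. For $s\in\RR^q$, let
\[
Q(s):=\frac{|s|^4}{8}-\frac1{12}\sum_{i=1}^qs_i^4,
\]
and let $\kappa_j$ be the image of the measure $s_1^{2j}e^{Q(s)}\dd s$ on $\RR^q$ under $s\mapsto|s|^2/2$. Writing $z_jz_0^{q-1}$ as an integral over $\RR^q$ and completing the square in $t$, we find
\begin{equation}\label{eq:square}
f_j(t)=\int e^{-(t+u)^2/2}\,\kappa_j(\dd u).
\end{equation}

\begin{lem}[Uniqueness]\label{lem:unique}
A measure $\nu$ on $\Rp$ solves \eqref{eq:limit} if and only if $\nu*\kappa_0=\kappa_j$. There is at most one such measure.
\end{lem}

\begin{proof}
By \eqref{eq:square} and Tonelli's theorem, the right-hand side of \eqref{eq:limit} is $\int e^{-(t+u)^2/2}(\nu*\kappa_0)(\dd u)$. After multiplication by $e^{t^2/2}$, equation \eqref{eq:limit} thus says that $e^{-u^2/2}(\nu*\kappa_0)(\dd u)$ has the same Laplace transform as the finite measure $e^{-u^2/2}\kappa_j(\dd u)$. This proves the first claim.

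Set $\kappa:=\kappa_0$ if $q=2$. If $q=1$, set $\kappa:=\kappa_0*\kappa_0$, as in the classical solution of Abel's integral equation. In both cases $\kappa$ is the image under $s\mapsto|s|^2/2$ of a measure $e^{H(s)}\dd s$ on $\RR^2$, where $H$ is a homogeneous quartic polynomial. Polar coordinates show that $\kappa$ has the smooth density
\[
g(u)=\int_0^{2\pi}e^{4u^2H(\cos\theta,\sin\theta)}\,\dd\theta,\qquad g(0)=2\pi.
\]
Let $\nu,\nu'$ be two solutions. They are locally finite because $f_0$ is positive and continuous, so $F(u):=\nu([0,u])-\nu'([0,u])$ is locally bounded and right-continuous. Evaluating $\nu*\kappa=\nu'*\kappa$ on $[0,u]$ gives $\int_0^ug(u-x)F(x)\,\dd x=0$ for all $u\geq0$. Taking the right derivative in $u$,
\[
2\pi F(u)=-\int_0^ug'(u-x)F(x)\,\dd x .
\]
On each interval $[0,R]$ we therefore have $|F(u)|\leq C_R\int_0^u|F(x)|\,\dd x$, and Gr\"onwall's inequality gives $F=0$.
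\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{prop:main}}]
By \eqref{eq:discrete} at $t=0$ and Lemma~\ref{lem:Z}, for every $R>0$,
\[
\limsup_{n\to\infty}\nu_{j,n}([0,R])\leq \frac{f_j(0)}{\min_{[0,R]}f_0}<\infty .
\]
Hence every subsequence of $(\nu_{j,n})_n$ has a further subsequence with a vague limit $\nu$. Along it, for fixed $t$, the measures $f_{0,n}(t+x)\nu_{j,n}(\dd x)$ converge vaguely to $f_0(t+x)\nu(\dd x)$. They are tight by Lemmas~\ref{lem:tight} and~\ref{lem:Z}, so their total masses $f_{j,n}(t)$ converge to that of the limit. In other words, $\nu$ solves \eqref{eq:limit}. By Lemma~\ref{lem:unique}, the whole sequence $(\nu_{j,n})_n$ converges to this solution.

In \eqref{eq:nu}, the partition with one block contributes $\mu_{j,n}$, and the other terms involve only the $\mu_{i,n}$ with $i<j$. By induction on $j$, each $\mu_{j,n}$ converges vaguely, and \eqref{eq:nu} passes to the limit.
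\end{proof}

\section{Consequences for the limit law}\label{sec:consequences}

We now solve $\nu_j*\kappa_0=\kappa_j$ by the usual Feynman expansion. The result is the counterpart of the sums over backbone multigraphs in \cite{KPP}.

\begin{defn}
Take $2j$ labelled vertices with one half-edge each, and $v$ labelled vertices with four labelled half-edges each. A \emph{diagram} is a perfect matching of the half-edges, with a colouring of the resulting edges by $\{1,\ldots,q\}$. We require the edges at the vertices of degree $1$ to have colour $1$, and each colour to appear on an even number of the half-edges at each vertex of degree $4$. Let $D_{j,v}$ be the number of diagrams, and $D^{\mathrm c}_{j,v}$ the number of connected ones.
\end{defn}

\begin{prop}\label{prop:density}
For every $j\geq1$,
\[
\mu_j(\dd x)=\sum_{v\geq0}\frac{D^{\mathrm c}_{j,v}}{24^v\,v!}\,\frac{x^{j+2v-1}}{(j+2v-1)!}\,\dd x .
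\]
\end{prop}

\begin{proof}
For $a>0$ let $\gamma_a(\dd u):=u^{a-1}\dd u/\Gamma(a)$, so that $\gamma_a*\gamma_b=\gamma_{a+b}$. Let $G$ be a standard Gaussian vector in $\RR^q$. If $H\geq0$ is a homogeneous polynomial of degree $2\ell$ on $\RR^q$, the image of $H(s)\dd s$ under $s\mapsto|s|^2/2$ is a multiple of $\gamma_{\ell+q/2}$, by scaling. Integrating $e^{-u}$ shows that the factor is $(2\pi)^{q/2}\mathbb E[H(G)]$.

Now $24Q(s)$ equals $s_1^4$ if $q=1$, and $s_1^4+6s_1^2s_2^2+s_2^4$ if $q=2$. It is thus the sum of $s_as_bs_cs_d$ over the permitted colourings $(a,b,c,d)$ of four half-edges. Wick's formula for Gaussian moments gives $\mathbb E[G_1^{2j}Q(G)^v]=24^{-v}D_{j,v}$. Expanding $e^Q$, we get
\[
\kappa_j=(2\pi)^{q/2}\sum_{v\geq0}\frac{D_{j,v}}{24^v\,v!}\,\gamma_{j+2v+q/2}\qquad(j\geq0).
\]
Splitting off the components of a diagram that contain vertices of degree $1$ gives
\[
\frac{D_{j,v}}{v!}=\sum_{\sP\in\mathcal P_j}\ \sum_{v_0+\cdots+v_r=v}\frac{D_{0,v_0}}{v_0!}\prod_{i=1}^r\frac{D^{\mathrm c}_{j_i,v_i}}{v_i!}.
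\]
Let $\tilde\mu_j$ be the series in the statement, and $\tilde\nu_j:=\sum_{\sP\in\mathcal P_j}\tilde\mu_{j_1}*\cdots*\tilde\mu_{j_r}$. All terms being non-negative, the last two displays give $\tilde\nu_j*\kappa_0=\kappa_j$. Hence $\tilde\nu_j=\nu_j$ by Lemma~\ref{lem:unique}, and $\tilde\mu_j=\mu_j$ by induction on $j$.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor}}]
Under the limit law \eqref{eq:limit law}, the sum $T=x_1+\cdots+x_r$ bounds every coordinate of $Y$ and has law $f_0(\lambda+x)\nu_k(\dd x)/f_k(\lambda)$. By \eqref{eq:square} and $\nu_k*\kappa_0=\kappa_k$,
\[
f_k(\lambda)\,\mathbb P[T\geq R]\leq\int_{[R,\infty)}e^{-(\lambda+u)^2/2}\kappa_k(\dd u)\leq\int_{|s|^2\geq2R}s_1^{2k}e^{-\lambda|s|^2/2-|s|^4/24}\,\dd s,
\]
which is at most $Ce^{-cR^2}$. Next, a tree with $2j$ leaves and $j-1$ vertices of degree $4$, with all edges of colour $1$, shows that $D^{\mathrm c}_{j,j-1}>0$. Thus $\mu_j\neq0$ for all $j\geq1$, and \eqref{eq:limit law} has positive mass for every $\sP$.
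\end{proof}

\appendix
\section{Asymptotics of the partition functions}\label{app}

\begin{proof}[Proof of Lemma~\textup{\ref{lem:Z}}]
Since $f_j$ is continuous, it suffices to show that $f_{j,n}(t_n)\to f_j(t)$ whenever $t_n\to t$. Put $N:=N_{t_n}$, so that $\tau_n:=(L-N)/\sqrt L\to t$. Stirling's formula gives $\sqrt{2\pi L}\,e^{-L}L^N/N!\to e^{-t^2/2}$. Let $Z_j$ be the total weight of the single currents on $V$ with sources $S$, where $|S|=2j$ and $|V\setminus S|=N$. As $A_j(N)=Z_jZ_0^{q-1}$, it remains to prove that, for every $j\geq0$,
\begin{equation}\label{eq:Z}
\sqrt{2\pi e}\,L^{j/2-1/4}Z_j\longrightarrow z_j(t).
\end{equation}
Expanding each exponential and summing over the spins shows that
\[
Z_j=2^{-|V|}\sum_{\sigma\in\{\pm1\}^V}\ \prod_{x\in S}\sigma_x\prod_{\{x,y\}}e^{\sigma_x\sigma_y/L},
\]
where the last product runs over the edges. With $M=\sum_{x\in V}\sigma_x$, this product equals
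\[
e^{(M^2-|V|)/(2L)}=e^{-|V|/(2L)}\frac{L^{1/4}}{\sqrt{2\pi}}\int_\RR e^{L^{-1/4}sM-\sqrt L\,s^2/2}\,\dd s .
\]
The average over $\sigma$ now factorises, and equals $\sinh^{2j}(L^{-1/4}s)\cosh^N(L^{-1/4}s)$. Setting $h(y):=y^2/2-\log\cosh y$, we obtain
\[
\sqrt{2\pi}\,L^{j/2-1/4}Z_j=e^{-|V|/(2L)}\int_\RR\big(L^{1/4}\sinh(L^{-1/4}s)\big)^{2j}e^{-\tau_ns^2/2-Nh(L^{-1/4}s)}\,\dd s .
\]
The prefactor tends to $e^{-1/2}$. Since $h(y)\sim y^4/12$ at $0$, the integrand tends to $s^{2j}e^{-ts^2/2-s^4/12}$.

To dominate it, note that $h$ is positive away from $0$ and that $h(y)\sim y^2/2$ at infinity. Hence $h(y)\geq cy^4/(1+y^2)$ for some $c>0$. Fix $\varepsilon>0$ with $c/\varepsilon>|t|+1$. For large $n$ we have $N\geq L/2$, $L^{-1/2}\leq\varepsilon$ and $|\tau_n|\leq|t|+1$. Moreover $|L^{1/4}\sinh(L^{-1/4}s)|\leq e^{|s|}$, as $L\geq1$. The integrand is then bounded by the integrable function
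\[
\exp\Big(2j|s|+\frac{(|t|+1)s^2}{2}-\frac{cs^4}{2(1+\varepsilon s^2)}\Big),
\]
and \eqref{eq:Z} follows by dominated convergence.
\end{proof}

\end{document}
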